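\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Classification Theorem}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the classification of graded twisted planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof, over an arbitrary field, of the theorem of Bances and Valqui on graded twisted tensor products of $K[x]$ with $K[y]$. The family $A(n,d,a)$ comes from the quadratic planes by taking $n$th roots of the generators. The family $B(a,L)$ comes from two weighted shifts attached to an irrational number.
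\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Twisted tensor products of algebras were defined by \v{C}ap, Schichl and Van\v{z}ura~\cite{CSV}, and those of $K[x]$ with $K[y]$ were studied in~\cite{GGV}. We deal with the graded ones, over an arbitrary field $K$. Such a product is the same thing as a graded $K$-algebra with two distinguished elements $x,y$ of degree one for which the monomials $x^iy^j$ form a basis. We call it a \emph{plane}, and we identify two planes if some isomorphism preserves $x$ and $y$. For each $k\ge1$ a plane has a unique \emph{commutation relation of order $k$}, that is, an equality
$$
y^kx=\sum_{i=0}^{k+1}a_{ki}\,x^{k+1-i}y^i,\qquad a_{ki}\in K.
$$

\begin{definition}
A plane has the \emph{$m$-extension property} if no other plane has the same commutation relations of orders $1,\dots,m-1$.
\end{definition}

Conner and Goetz classified the quadratic planes~\cite{CG2}, continuing~\cite{CG}. Bances and Valqui~\cite{BV} (see also the thesis~\cite{Ba}) divided the remaining planes into three types. They classified the first two and constructed a large family of the third. Their proof translates the problem into infinitely many equations for an infinite matrix. Our purpose is to give a simpler proof of their result.

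The statement uses the polynomials $P_k,Q_k\in K[b,c]$ defined by
$$
P_0=0,\quad Q_0=1,\qquad P_{k+1}=bP_k+Q_k,\quad Q_{k+1}=Q_k-cP_k,
$$
and, for $a,d\in K$, the scalars
$$
e:=1-d,\qquad d_k:=d\sum_{j=0}^{k-1}e^j(-a)^{k-1-j},\qquad R_k(a,d):=e^k+d_k .
$$
A sequence of positive integers $L=(L_1,L_2,\dots)$ is \emph{quasi-balanced} if $L_{r+s}-L_r-L_s\in\{0,1\}$ for all $r,s\ge1$. Throughout we put $z:=x-y$, and we often write a commutation relation as a formula for $y^kz$. For $n\ge2$ we consider the condition
\begin{equation}\tag{$T_n$}\label{Tn}
y^kz=x^kz\quad\text{for $1\le k<n$.}
\end{equation}

\begin{maintheorem}[\cite{BV}, and \cite{CG2} for the quadratic planes]\leavevmode
\begin{enumerate}
\item If $(\beta,\alpha\gamma)\ne(-1,1)$, then a plane with $yx=\alpha x^2+\beta xy+\gamma y^2$ exists if and only if $Q_k(\beta,\alpha\gamma)\ne0$ for all $k$, and it is then presented by this relation. If $(\beta,\alpha\gamma)=(-1,1)$, then rescaling $x$ turns the relation into $z^2=0$.

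\item A plane with $z^2=0$ is of exactly one of the following types, with uniquely determined parameters $n\ge2$ and $a,d\in K$ in the last two:
\begin{enumerate}
\item[(P)] $y^kz=x^kz$ for all $k$;
\item[(A)] \eqref{Tn} holds and $y^nz=dx^nz-azy^n$, where $(d,a)\ne(1,0)$;
\item[(B)] \eqref{Tn} holds and $y^nz=dx^{n+1}-x^ny+ay^{n+1}$, where $a\ne0$ and $d(a+1)=1$.
\end{enumerate}

\item There is exactly one plane of type \textup{(P)}. It has the $m$-extension property for no $m$.

\item A plane $A(n,d,a)$ of type \textup{(A)} with given parameters exists if and only if $R_k(a,d)\ne0$ for all $k$. It is presented by the relations in \textup{(A)}, so it is unique and has the $(n+1)$-extension property.

\item Let $a\ne0,-1$ and $d=(a+1)^{-1}$. Let $L$ be a strictly increasing sequence of integers with $L_1=n\ge2$, and put $L_0=0$. A plane $B(a,L)$ with commutation relations
\begin{equation}\tag{$*$}\label{BL}
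y^kz=\begin{cases}
d^rx^kz&\text{if $L_r<k<L_{r+1}$, $r\ge0$,}\\
d^rx^{k+1}-d^{r-1}x^ky+ay^{k+1}&\text{if $k=L_r$, $r\ge1$,}
\end{cases}
\end{equation}
exists if and only if $L$ is quasi-balanced. It is of type \textup{(B)} and has the $m$-extension property for no $m$.
\end{enumerate}
\end{maintheorem}

As in~\cite{BV}, it is not claimed that every plane of type (B) is some $B(a,L)$.

The main savings are in the existence proofs, which are the longest part of~\cite{BV}. For $A(n,d,a)$ we take a quadratic plane with generators $X,Y$, and let $x,y$ be the companion matrices of $t^n-X$ and $t^n-Y$. For $B(a,L)$ we observe that each relation~\eqref{BL} factors as a product of two binomials. One evaluation of this product on a pair of weighted shifts then serves for both necessity and existence. The same argument shows that the extension property fails, which in~\cite{BV} rests on a statement about sequences whose proof is deferred. The quadratic case reduces to a computation in a two-dimensional space, and the division into types depends on the vanishing of a single coefficient.

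Several ingredients come from earlier work. The plan of Section~\ref{quadratic}, a dimension count followed by a spanning argument, is that of~\cite[Section~3]{CG2}. From~\cite{BV} we keep the element $z$, the scalars $m_k$ of Notation~\ref{module}, and some short arguments that are marked where they occur. Lemma~\ref{GLL} is a form of a theorem of Graham, Lin and Lin~\cite{GLL}. All of these are proved here. We use without proof only the standard basis of an Ore extension and the density modulo one of the positive multiples of an irrational number.

\begin{table}[htb]
CLASSIFICATION TABLE\\[2mm]
\begin{tabular}{|l|l|l|l|}
\hline
Planes & Condition & Extension property & Reference\\ \hline
Quadratic & all $Q_k(\beta,\alpha\gamma)\ne0$ & $m=2$ & Theorem~\ref{thm quadratic}\\
Type (P) & a single plane & for no $m$ & Corollary~\ref{particular}\\
$A(n,d,a)$ & all $R_k(a,d)\ne0$ & $m=n+1$ & Theorem~\ref{thm A}\\
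$B(a,L)$ & $L$ quasi-balanced & for no $m$ & Prop.~\ref{necessary}, Theorem~\ref{thm B}\\
Type (B) in general & not fully classified & not determined & Corollary~\ref{type B}\\ \hline
\end{tabular}
\end{table}

\section{Preliminaries}

The first lemma lets us construct planes without checking associativity.

\begin{lemma}\label{models}
Fix one commutation relation of each order $k\ge1$.
\begin{enumerate}
\item The algebra $S$ presented by these relations is spanned by the $x^iy^j$, and any plane satisfying the relations equals $S$.
\item Suppose that for each $m$ some algebra contains elements $x,y$ that satisfy the relations of order less than $m$, and for which $x^m,x^{m-1}y,\dots,y^m$ are linearly independent. Then $S$ is a plane.
\end{enumerate}
\end{lemma}

\begin{proof}
The span of the $x^iy^j$ contains $1$ and is stable under right multiplication by $x$ and $y$, so it is $S$. The map from $S$ onto a plane with these relations sends this spanning family to a basis, so it is bijective. A linear dependence in degree $m$ of $S$ is a consequence of the relations of order less than $m$, because the others have larger degree. This gives~(2).
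\end{proof}

\begin{remark}\label{basis}
Since $x^izy^j=x^{i+1}y^j-x^iy^{j+1}$, the monomials $x^iy^{m-i}$ are related by an invertible triangular matrix to the elements
$$
y^m\quad\text{and}\quad x^izy^j\quad(i+j=m-1).
$$
So in any algebra one family is linearly independent if and only if the other is. In a plane both are bases of the component of degree $m$.
\end{remark}

In any algebra we also have
\begin{equation}\label{step}
xy^{k-1}z-y^kz=zy^{k-1}z.
\end{equation}
By induction on $n$, it follows that \eqref{Tn} is equivalent to
\begin{equation}\label{gaps}
zy^kz=0\quad\text{for $0\le k\le n-2$,}
\end{equation}
and that it implies
\begin{equation}\label{w}
x^nz=y^nz+zy^{n-1}z.
\end{equation}

\begin{notation}\label{module}
For a plane $A$, the classes $v_k$ of $y^k$, $k\ge0$, form a basis of the right module $A/xA$. (It is a point module in the sense of~\cite{ATV}.) We have
$$
v_ky=v_{k+1}\quad\text{and}\quad v_kz=m_kv_{k+1},
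$$
where $m_k$ is the coefficient of $y^{k+1}$ when $y^kz$ is written in the basis $x^iy^j$. In particular $m_0=-1$. If~\eqref{Tn} holds, then applying~\eqref{gaps} to $v_j$ gives
\begin{equation}\label{spacing}
m_jm_{j+k}=0\quad\text{for $j\ge0$ and $0<k<n$.}
\end{equation}
\end{notation}

\section{The quadratic case}\label{quadratic}

In this section we prove part~(1) of the Classification Theorem. Let $F=K\langle x,y\rangle$ be the free algebra, and put
$$
\rho:=yx-\alpha x^2-\beta xy-\gamma y^2\quad\text{and}\quad C:=F/(\rho).
$$
If $(\beta,\alpha\gamma)=(-1,1)$, then $-\alpha\rho=(\alpha x-y)^2$, so taking $\alpha x$ as the new $x$ gives the relation $z^2=0$. For the rest of the section we assume that $(\beta,\alpha\gamma)\ne(-1,1)$.

\begin{lemma}\label{dimension}
We have $\dim C_m=m+1$ for all $m$.
\end{lemma}

\begin{proof}
We may assume that $K$ is algebraically closed. The image of $\rho$ in the commutative ring $K[x,y]$ is then divisible by a nonzero linear form $u$. Hence $\rho=\lambda tu+\mu ut+\nu u^2$ in a basis $u,t$ of $F_1$. If $\lambda=\mu=0$, then the coefficient matrix of $\rho$ is symmetric and singular, which means $(\beta,\alpha\gamma)=(-1,1)$. So $(\lambda,\mu)\ne(0,0)$, and $C$ or its opposite is an Ore extension of $K[u]$, with basis $u^it^j$.
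\end{proof}

\begin{theorem}\label{thm quadratic}
A plane with $\rho=0$ exists if and only if $Q_k(\beta,\alpha\gamma)\ne0$ for all $k$, and it then equals~$C$.
\end{theorem}

\begin{proof}
By Lemma~\ref{dimension}, such a plane must equal $C$, and $C$ is a plane exactly when the $x^iy^j$ span it. By induction on the degree, this happens exactly when the classes $v_k$ of $y^k$ span $N:=C/xC$.

We evaluate all $P_k,Q_k$ at $(\beta,\alpha\gamma)$. Suppose that $v_j$ is a basis of $N_j$ for each $j\le k$, that $Q_{k-1}\ne0$, and that
$$
Q_{k-1}\,v_{k-1}x=\gamma P_{k-1}\,v_k.
$$
These hypotheses hold for $k=1$. We have $N=F/I$, where $I=xF+F\rho F$ satisfies $I_{k+1}=I_kF_1+F_{k-1}\rho$. So $N_{k+1}$ is the quotient of the two-dimensional space $N_k\otimes F_1$ by the span of
\begin{multline*}
Q_{k-1}\bigl(v_{k-1}(y-\alpha x)\otimes x-v_{k-1}(\beta x+\gamma y)\otimes y\bigr)\\
=Q_k\,v_k\otimes x-\gamma P_k\,v_k\otimes y.
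\end{multline*}
If $Q_k=0$, then $v_kx$ is not a multiple of $v_{k+1}=v_ky$, and $C$ is not a plane. If $Q_k\ne0$, then the hypotheses hold for $k+1$. The result follows by induction.
\end{proof}

\begin{remark}\label{recurrence}
Since $Q_k(b,0)=1$, every relation $yx=\beta xy+\gamma y^2$ defines a plane. Since $Q_2=1-c$, the nonvanishing of all $Q_k(\beta,\alpha\gamma)$ already implies $(\beta,\alpha\gamma)\ne(-1,1)$. Finally, the Cayley--Hamilton theorem for $\left(\begin{smallmatrix}b&1\\-c&1\end{smallmatrix}\right)$ gives
$$
Q_{k+1}=(1+b)Q_k-(b+c)Q_{k-1},\qquad Q_0=Q_1=1.
$$
\end{remark}

\section{The case $(x-y)^2=0$}

We now prove part~(2). The relation $z^2=0$ is the condition $(T_2)$.

\begin{proposition}\label{types}
A plane $A$ with $z^2=0$ is of exactly one of the types \textup{(P)}, \textup{(A)} and \textup{(B)}, and it determines the parameters.
\end{proposition}

\begin{proof}
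Suppose that $A$ is not of type (P), and let $n\ge2$ be minimal with $y^nz\ne x^nz$. Then \eqref{gaps} holds, and $w:=zy^{n-1}z\ne0$ by~\eqref{w}. By Remark~\ref{basis} we can write
\begin{equation}\label{expansion}
y^nz=py^{n+1}+\sum_{i=0}^{n-1}p_i\,x^izy^{n-i}+dx^nz.
\end{equation}
Put $p_n:=d-1$. By \eqref{Tn} and~\eqref{w} this equality becomes
\begin{equation}\label{relation}
py^{n+1}+\sum_{i=0}^{n}p_i\,y^izy^{n-i}+dw=0.
\end{equation}

\noindent\textbf{Case $p=0$.} We show that $p_i=0$ for $0<i<n$, adapting an argument from~\cite[Section~4]{BV}.

If $p_0\ne0$, then $m_n=-p_0$ and $m_0$ are nonzero. By~\eqref{spacing}, $m_j=0$ for all $j\ne n$ with $0<j<2n$. Applying~\eqref{relation} to $v_{n-i}$, for $0<i<n$, therefore gives $p_im_n=0$, so $p_i=0$.

If $p_0=0$, suppose that $i<n$ is minimal with $p_i\ne0$. Multiply~\eqref{relation} on the right by $y^{i-1}z$. By~\eqref{gaps}, only the term $p_iy^iw=p_ix^iw$ remains. It cannot vanish, because left multiplication by $x$ is injective in a plane. This is a contradiction.

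So $A$ is of type (A) with $a=-p_0$. Here $(d,a)\ne(1,0)$ because $y^nz\ne x^nz$.

\smallskip
\noindent\textbf{Case $p\ne0$.} We compare the two ways of reducing $y^{n+2}$ by~\eqref{relation}, in the spirit of the diamond lemma~\cite{Be}. Multiplying~\eqref{relation} by $z$ on either side gives
\begin{equation}\label{ends}
\begin{aligned}
p\,zy^{n+1}&=-p_{n-1}\,wy-p_n\,zy^nz,\\
p\,y^{n+1}z&=-p_1\,yw-p_0\,zy^nz.
\end{aligned}
\end{equation}
By~\eqref{gaps}, a nonzero word of length $n+2$ in $y,z$ is one of $y^{n+2}$, $zy^{n+1}$, $y^{n+1}z$, or one of the $n+3$ words
\begin{equation}\label{words}
yw,\quad wy,\quad zy^nz,\quad y^izy^{n+1-i}\quad(1\le i\le n).
\end{equation}
The words $zy^{n+1}$ and $y^{n+1}z$ lie in the span of~\eqref{words} by~\eqref{ends}. So does $y^{n+2}$, as we see on multiplying~\eqref{relation} by $y$. Since $\dim A_{n+2}=n+3$, the words~\eqref{words} are a basis of $A_{n+2}$.

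The commutator of $y$ with~\eqref{relation} reads
$$
p_ny^{n+1}z-p_0zy^{n+1}+\sum_{i=1}^n(p_{i-1}-p_i)\,y^izy^{n+1-i}+d(yw-wy)=0.
$$
Substitute~\eqref{ends}. The coefficients of the words $y^izy^{n+1-i}$ give $p_0=\dots=p_n=d-1$, and the coefficient of $yw$ gives $dp=p_1p_n=(d-1)^2$. Hence $d\ne0,1$. With $a:=(1-d)/d\ne0$ we have $d(a+1)=1$ and
\begin{equation}\label{values}
p_i=-ad,\qquad p=a^2d.
\end{equation}
The sum in~\eqref{expansion} now telescopes:
$$
y^nz=a^2d\,y^{n+1}-ad\,(x^ny-y^{n+1})+dx^nz=dx^{n+1}-x^ny+ay^{n+1}.
$$
So $A$ is of type (B).

\smallskip
In both (A) and (B), $n$ is the least index with $y^nz\ne x^nz$, and $d,a$ are the coefficients of the monomials $x^{n+1},y^{n+1}$ in $y^nz$. The coefficient of $xy^n$ is $-a$ in type (A), and it is $0\ne-a$ in type (B). So the type and the parameters are unique.
\end{proof}

The following restriction on planes of type (B), and its proof, are taken from~\cite[Section~7]{BV}. We do not use it later.

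\begin{corollary}\label{type B}
In a plane of type \textup{(B)} we have $(z-ay)^{n+1}=0$, and $m_k\in\{0,a\}$ for $k\ge1$. The indices $k\ge1$ with $m_k=a$ form an infinite sequence that starts at $n$ and has differences $n$ or $n+1$.
\end{corollary}

\begin{proof}
By~\eqref{gaps} and~\eqref{values}, $(z-ay)^{n+1}$ is $(-a)^{n-1}/d$ times the left side of~\eqref{relation}, so it vanishes. Applying it to $v_j$ shows that one of $m_j,\dots,m_{j+n}$ equals $a$. If $k\ge1$ and $m_k\ne0$, take $j=k-1$. The other terms vanish by~\eqref{spacing}, so $m_k=a$. The last assertion follows from these facts, \eqref{spacing} and $m_n=a$.
\end{proof}

\section{The family $A(n,d,a)$ and companion matrices}

In this section we prove parts~(3) and~(4). Fix $n\ge2$ and $(d,a)\ne(1,0)$, write $R_k=R_k(a,d)$, and let $S$ be the algebra presented by the relations in~(A). The next proposition is contained in~\cite[Section~5]{BV}. We obtain its key identity~\eqref{level k} from a telescoping sum.

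\begin{proposition}\label{recursion}
In $S$ we have $y^lz=xy^{l-1}z$ whenever $n\nmid l$, and
\begin{equation}\label{Rk}
R_k\,y^{kn}z=d_k\,xy^{kn-1}z+(-a)^kzy^{kn}\quad\text{for $k\ge1$.}
\end{equation}
\end{proposition}

\begin{proof}
Put $U:=-ay^n$ and $W:=U+dy^{n-1}z$. By~\eqref{w}, the relation of order $n$ says that $zW=ey^nz$. So $zW^j=e^jy^{jn}z$, and
$$
W^k-U^k=\sum_{j=0}^{k-1}U^{k-1-j}(W-U)W^j=d_k\,y^{kn-1}z.
$$
Multiplying by $z$ on the left, we get
\begin{equation}\label{level k}
e^ky^{kn}z-(-a)^kzy^{kn}=d_k\,zy^{kn-1}z,
\end{equation}
which is~\eqref{Rk} by~\eqref{step}.

Let $0\le j\le n-2$. Multiplying~\eqref{level k} by $zy^j$ on the left, or by $y^jz$ on the right, shows that both $e^k$ and $a^k$ annihilate $zy^{kn+j}z$. Since $(e,a)\ne(0,0)$, we have $zy^{kn+j}z=0$. This also holds for $k=0$, by~\eqref{gaps}. The first assertion now follows from~\eqref{step}.
\end{proof}

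\begin{theorem}\label{thm A}
A plane satisfying the relations in \textup{(A)} exists if and only if $R_k\ne0$ for all $k$. It then equals $S$, and for $k\ge0$ and $0\le j<n$ we have
\begin{equation}\label{explicit}
y^{kn+j}z=\sum_{i=0}^k\frac{(-a)^i}{R_i}\Biggl(\,\prod_{l=i+1}^k\frac{d_l}{R_l}\Biggr)x^{(k-i)n+j}zy^{in}.
\end{equation}
\end{theorem}

\begin{proof}
Necessity and~\eqref{explicit} follow from Proposition~\ref{recursion} as in~\cite{BV}. Suppose that the plane exists and $R_k=0$. Applying~\eqref{Rk} to $v_0$ gives $a=0$. But then $e\ne0$ and $R_k=e^k+de^{k-1}=e^{k-1}\ne0$, a contradiction.

Now let all $R_k$ be nonzero. Proposition~\ref{recursion} gives~\eqref{explicit} in $S$, by induction on $kn+j$. These commutation relations include the defining ones, so they present $S$. By Lemma~\ref{models} it remains to find elements $x,y$ of some algebra that satisfy~(A) and have independent monomials $x^iy^j$ in each degree.

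We have $R_0=R_1=1$ and $R_{k+1}-eR_k=d(-a)^k$, hence $R_{k+1}=(e-a)R_k+aeR_{k-1}$. Comparing with Remark~\ref{recurrence}, we find
$$
R_k=Q_k\bigl(-a-d,\ d(1+a)\bigr).
$$
So Theorem~\ref{thm quadratic} provides a plane $C$ with generators $X,Y$ and relation
$$
YX=dX^2-(a+d)XY+(1+a)Y^2.
$$
With $Z:=X-Y$, this relation reads $YZ=dXZ-aZY$.

Let $E_{i,j}$, $0\le i,j<n$, be the matrix units of $M_n(C)$, and put
$$
x:=\sum_{i=0}^{n-2}E_{i,i+1}+XE_{n-1,0},\qquad
y:=\sum_{i=0}^{n-2}E_{i,i+1}+YE_{n-1,0}.
$$
Then $x^n=X\cdot\mathrm{Id}$, $y^n=Y\cdot\mathrm{Id}$ and $z=ZE_{n-1,0}$, so $y^nz=dx^nz-azy^n$. For $i<n$ we have $x^iz=ZE_{n-1-i,0}=y^iz$, which is~\eqref{Tn}. Moreover,
$$
x^{rn+i}zy^{sn+j}=X^rZY^s\,E_{n-1-i,j}\qquad(r,s\ge0,\ 0\le i,j<n).
$$
By Remark~\ref{basis} for $C$, these matrices are linearly independent. Their span does not contain $y^m$, since one entry of $y^m$ is a power of $Y$. By Remark~\ref{basis} again, the $x^iy^{m-i}$ are independent.
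\end{proof}

\begin{corollary}\label{particular}
There is exactly one plane of type \textup{(P)}, and it has the $m$-extension property for no $m$.
\end{corollary}

\begin{proof}
Since $R_k(0,0)=1$, the plane $A(m,0,0)$ exists for every $m\ge2$. It satisfies $y^kz=x^kz$ for $k<m$, but not for $k=m$. Together with Lemma~\ref{models}, this gives both assertions.
\end{proof}

\section{The family $B(a,L)$ and weighted shifts}

The last two sections prove part~(5). Let $a$, $d$ and $L$ be as in that statement, and put
$$
q:=1+a=d^{-1},\qquad h(k):=\#\{r\ge1: L_r<k\},\qquad \chi_k:=h(k+1)-h(k).
$$
Thus $q\ne0,1$ and $h(1)=0$. Also $\chi_k=1$ if $k$ is one of $L_1,L_2,\dots$, and $\chi_k=0$ otherwise. In both of its cases, \eqref{BL} says that
\begin{equation}\label{uniform}
y^kx=q^{-h(k+1)}x^{k+1}-q^{-h(k)}x^ky+q^{\chi_k}y^{k+1}.
\end{equation}
After multiplication by $q^{h(k+1)}$ this relation factors:
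\begin{equation}\label{factored}
\bigl(x^k-q^{h(k+1)}y^k\bigr)\bigl(x-q^{\chi_k}y\bigr)=0.
\end{equation}
Let $V$ be a vector space with basis $v_1,v_2,\dots$, and let $x,y$ act on the right of $V$ by
\begin{equation}\label{shifts}
v_jy=v_{j+1},\qquad v_jx=q^{\chi_j}v_{j+1}.
\end{equation}
Then $v_jx^k=q^{h(j+k)-h(j)}v_{j+k}$.

\begin{lemma}\label{key}
The operators~\eqref{shifts} satisfy all the relations~\eqref{BL} if and only if
$$
h(j+k)-h(j)-h(k)\in\{0,1\}\quad\text{for all $j,k\ge1$.}
$$
\end{lemma}

\begin{proof}
Fix $j$ and put $\varepsilon_k:=h(j+k)-h(j)-h(k)$. Then
$$
\varepsilon_1=\chi_j\in\{0,1\}\quad\text{and}\quad\varepsilon_{k+1}=\varepsilon_k+\chi_{j+k}-\chi_k.
$$
The left side of~\eqref{factored} sends $v_j$ to
$$
q^{h(k)}\bigl(q^{\varepsilon_k}-q^{\chi_k}\bigr)\bigl(q^{\chi_{j+k}}-q^{\chi_k}\bigr)v_{j+k+1}.
$$
Suppose that $\varepsilon_k\in\{0,1\}$. If $\chi_k$ equals $\varepsilon_k$ or $\chi_{j+k}$, then this vector is zero and $\varepsilon_{k+1}\in\{0,1\}$. Otherwise $\varepsilon_k=\chi_{j+k}=1-\chi_k$. In that case the vector is nonzero, because $q\ne0,1$, and $\varepsilon_{k+1}\in\{-1,2\}$. The lemma follows by induction on $k$.
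\end{proof}

\begin{proposition}\label{necessary}
If a plane $A$ satisfies~\eqref{BL}, then $L$ is quasi-balanced.
\end{proposition}

\begin{proof}
By~\eqref{uniform}, $x$ and $y$ act on the elements $v_1,v_2,\dots$ of $A/xA$ as in~\eqref{shifts}. Since $h(L_r)=r-1$ and $h(L_r+1)=r$, Lemma~\ref{key} gives
$$
h(L_r+L_s)<r+s\le h(L_r+L_s+2).
$$
By the definition of $h$, this means that $L_r+L_s\le L_{r+s}<L_r+L_s+2$.
\end{proof}

\section{Existence of the planes $B(a,L)$}

We first treat the sequences $L^\theta:=(\lfloor r\theta\rfloor)_{r\ge1}$ with $\theta$ irrational, and then approximate a general quasi-balanced sequence by these. We write $\{\xi\}=\xi-\lfloor\xi\rfloor$.

\begin{proposition}\label{irrational}
The plane $B(a,L^\theta)$ exists for every irrational $\theta>2$.
\end{proposition}

\begin{proof}
Here $h(k)=\lfloor k\omega\rfloor$ with $\omega=1/\theta$, so the operators~\eqref{shifts} satisfy~\eqref{BL} by Lemma~\ref{key}. By Lemma~\ref{models} it suffices to show that an equality of operators $\sum_{i=0}^m\lambda_ix^iy^{m-i}=0$ forces all $\lambda_i$ to vanish. Applying it to $v_j$, we see that the $K$-valued step function
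$$
f(\xi):=\sum_{i=0}^m\lambda_i\,q^{\lfloor\xi+i\omega\rfloor},\qquad0<\xi<1,
$$
vanishes at $\xi=\{j\omega\}$ for every $j\ge1$, hence on a dense set.

The points $\xi_i:=1-\{i\omega\}$, $1\le i\le m$, are distinct. They cut $(0,1)$ into open intervals on which $f$ is constant, and therefore zero. At $\xi_i$ only the $i$th summand jumps, and it jumps by $\lambda_iq^{\lfloor i\omega\rfloor}(q-1)$. So $\lambda_i=0$ for $i\ge1$, and then also $\lambda_0=0$.
\end{proof}

\begin{lemma}[cf.~\cite{GLL}]\label{GLL}
Let $L$ be quasi-balanced and let $m\ge1$. There is a nonempty open interval of numbers $\theta>L_1$ such that $L_r=\lfloor r\theta\rfloor$ for $1\le r\le m$.
\end{lemma}

\begin{proof}
The sequence $(L_r)$ is superadditive and $(L_r+1)$ is subadditive. Hence
$$
sL_r\le L_{rs}<L_{rs}+1\le r(L_s+1)\quad\text{for all $r,s\ge1$.}
$$
So $\max_{1\le r\le m}L_r/r<\min_{1\le s\le m}(L_s+1)/s$, and every $\theta$ strictly between these two numbers will do.
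\end{proof}

\begin{theorem}\label{thm B}
If $L$ is quasi-balanced, then the plane $B(a,L)$ exists. It is of type \textup{(B)} and has the $m$-extension property for no $m$.
\end{theorem}

\begin{proof}
Fix $m$. The relations~\eqref{BL} of order less than $m$ depend only on $a$ and $L_1,\dots,L_m$. So they hold in the plane $B(a,L^\theta)$, for every irrational $\theta$ in the interval of Lemma~\ref{GLL}. Since $m$ is arbitrary, $B(a,L)$ exists by Lemma~\ref{models}. Its relations of orders $1,\dots,n$ are those of type~(B).

Different values of $\theta$ give different sequences $L^\theta$. They also give different planes, since the sequence can be read off from $m_k=a\chi_k$, $k\ge1$. Thus infinitely many planes share the first $m-1$ commutation relations of $B(a,L)$.
\end{proof}

This completes the proof of the Classification Theorem.

\begin{remark}
For irrational $\theta$, the proof of Proposition~\ref{irrational} shows that $B(a,L^\theta)$ acts faithfully on $V$. The generators $u_1:=z/a$ and $u_0:=y-u_1$ act by
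$$
v_ju_1=\chi_jv_{j+1}\quad\text{and}\quad v_ju_0=(1-\chi_j)v_{j+1}.
$$
Hence $u_{i_1}\cdots u_{i_m}\ne0$ exactly when $i_1\dots i_m$ occurs in the word $\chi_1\chi_2\chi_3\dots$, and the nonzero products are linearly independent. So $B(a,L^\theta)$ is the monomial algebra of a Sturmian word, and the parameter $a$ only records the choice of $x=u_0+qu_1$. Such algebras are studied, for example, in~\cite[Section~10]{BG}. The subdivision of $(0,1)$ used above is the classical one from the theory of Sturmian words, which goes back to Morse and Hedlund~\cite{MH}.
\end{remark}

We have not addressed the two questions that close~\cite{BV}: whether there are planes of type (B) with the other initial commutation relations mentioned there, and whether some plane of type (B) has an extension property.

\end{document}
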